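\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem}

\title{Smooth Approximations and Uniformization of Metric 3-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\lra{\longrightarrow}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\maketitle

\begin{abstract}
We characterize the quasispheres among the metric 3-spheres which are quasisymmetrically Euclidean away from a uniformly disconnected set. They are the Gromov-Hausdorff limits of smooth spheres which uniformly satisfy the analogues of the conditions in Ntalampekos's two-dimensional characterization, together with a lower bound for the modulus of spanning discs. The sphere may be fractal everywhere, and no measure or self-similarity is assumed. We also obtain a combinatorial criterion, which is necessary and sufficient for the Semmes spaces of Pankka and Wu in every genus.
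\end{abstract}

\section{Introduction}
A \textit{quasisphere} is a metric space which is quasisymmetric to a round sphere. Two-dimensional quasispheres were characterized by Bonk and Kleiner \cite{BK02}, who showed in particular that every Ahlfors 2-regular, linearly locally contractible 2-sphere is one. The corresponding statement in dimension 3 is false, by an example of Semmes \cite{S96} which is smooth away from a Cantor set. The obstruction comes from counting how often a disc must cross a nested sequence of handlebodies. It originates in \cite{FS87} and was developed in \cite{HW10,PW14,PV17}. Much less is known about constructing parameterizations. The sufficient condition of Pankka and Wu \cite{PW14} assumes that the handlebodies are already realized geometrically in $\R^3$, and that of \cite{CA26} assumes that the space is nearly flat at all scales.\\

Smooth approximation offers a way to state a criterion without any assumption on measure. Ntalampekos \cite{N25} showed that a metric 2-sphere is a quasisphere exactly when it is a limit of smooth spheres which are uniformly doubling and linearly locally connected and whose annuli have uniformly bounded modulus. Cattalani \cite{C25} proved that quasispheres of every dimension are limits of smooth uniform quasispheres. To get a characterization from this, one needs geometric conditions on the approximations which force the limit to be a quasisphere. We give such conditions in dimension 3, for the class of spheres in which Semmes's phenomenon was found.\\

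A compact metric space $X$ is \textit{linearly locally contractible} if, for some $\Lambda\geq1$, every ball $B(x,r)$ with $r\leq\diam X/\Lambda$ is contractible in $B(x,\Lambda r)$. A nonempty compact set $Z\subset X$ is \textit{uniformly disconnected} if, for some $\Lambda$ and all $r>0$, every chain in $Z$ with steps at most $r$ has diameter at most $\Lambda r$. Let $\delta(x):=\dist(x,Z)$. We call a metric 3-sphere $X$ \textit{quasi-Euclidean off $Z$} if $X\setminus Z$ has a triangulation $\cK$ whose closed vertex stars satisfy the following, for some $\Lambda$ and $\eta$.
\begin{enumerate}[label=\normalfont{(W\arabic*)}]
\item\label{w1} Each star has at most $\Lambda$ simplices, and the metric of $X$ on it is $\eta$-quasisymmetric to the \textit{simplicial metric}, the Euclidean distance in barycentric coordinates.
\item\label{w2} Each star containing a point $x$ has diameter between $\delta(x)/\Lambda$ and $\Lambda\delta(x)$.
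\item\label{w3} Each ball $B(x,\delta(x)/\Lambda)$ lies in a star.
\end{enumerate}
A Whitney triangulation shows that a quasisphere is quasi-Euclidean off any such $Z$. Semmes's sphere and the spheres arising from the construction of \cite{PW14} are quasi-Euclidean off their singular sets.\\

Denote by $N(A,r)$ the open $r$-neighborhood of a set $A$ and by $D$ the closed unit disc. For a continuous map $\varphi:D\lra Y$ and a Borel function $\rho\geq0$ on a metric space $Y$, let
$$\int_\varphi\rho:=\int_Y\rho(y)\,\#\varphi^{-1}(y)\,d\cH^2(y).$$
We call $Y$ \textit{disc Loewner} if there are constants $\Lambda$ and $A(m)$, $m\in\N$, with the following property. If a loop $\gamma$ is a concatenation of $m$ paths of diameter at most $r$, then
\begin{equation}\label{loewner_eqn}
\inf_\varphi\int_\varphi\rho\leq A(m)\bigg(\int_Y\rho^{3/2}\,d\cH^3\bigg)^{2/3}\qquad\forall\,\rho.
\end{equation}
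Here $\varphi$ ranges over the maps $D\lra N(\gamma,\Lambda(r+\diam\gamma))$ whose boundary is freely homotopic to $\gamma$ in $N(\gamma,\Lambda r)$. This is a lower bound for the conformal modulus of a family of discs, modeled on the Loewner condition of \cite{HK98}. A \textit{smooth sphere} is a metric 3-sphere which is locally isometric to a Riemannian manifold. It has \textit{bounded annuli} if, for some $\Lambda$ and every ball $B(y,r)$, there is a smooth function $\beta\geq0$ with $\beta=1$ on $B(y,r)$, $\beta=0$ off $B(y,2r)$, and $\int|\nabla\beta|^3\leq\Lambda$.

\begin{thm}\label{main_thm}
Let $X$ be a doubling, linearly locally contractible metric 3-sphere which is quasi-Euclidean off a uniformly disconnected set. Then, $X$ is a quasisphere if and only if it is the Gromov-Hausdorff limit of smooth spheres which are doubling, linearly locally contractible, and disc Loewner and have bounded annuli, all with uniform constants.
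\end{thm}

The disc condition cannot be omitted, as the finite stages of Semmes's construction satisfy the other three. If $X$ is Ahlfors regular, then the condition can be tested on $X$ itself.

\begin{thm}\label{regular_thm}
Let $X$ be as in Theorem~\ref{main_thm} and Ahlfors 3-regular. Then, $X$ is a quasisphere if and only if it is disc Loewner.
\end{thm}

We derive both theorems from a combinatorial criterion, Theorem~\ref{comb_thm}. It closes the gap between the necessary condition and the sufficient condition of \cite{PW14} in dimension 3; see Remark~\ref{semmes_rmk}. We do not characterize arbitrary three-dimensional quasispheres. Remark~\ref{limit_rmk} explains where the assumption on the singular set is used.\\

To build a parameterization, we enclose $Z$ in nested handlebodies and embed each of them in $\R^3$ as a tube of varying thickness. We measure such a tube by its length in units of its local thickness, a quantity close to the conformal moduli of solid tori in \cite{FH91}. The disc condition provides many disjoint meridian discs of a handlebody and tells us how thick to make the deeper handlebodies where they cross these discs. Everything between the discs costs only an additive constant. A tube of length $a$ then contains the deeper handlebodies as tubes of length at most $a/2+C$, so the lengths stay bounded. The idea of turning small combinatorial moduli into sizes is borrowed from the theory of conformal dimension \cite{KL04,CP13}.\\

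Section~\ref{top_sec} collects three variants of classical cut-and-paste arguments. Section~\ref{tower_sec} constructs the handlebodies and states the combinatorial criterion. Section~\ref{tube_sec} contains the main construction, which proves that this criterion is sufficient. In Section~\ref{approx_sec}, we deduce the criterion from the disc condition and finish the proofs of the theorems.

\section{Basic three-dimensional topology}\label{top_sec}
We pass freely between topological, piecewise linear, and smooth 3-manifolds \cite{M77,M60}, and refer to \cite{H76} for Dehn's lemma and the loop theorem.\\

For each $g\geq0$, fix $2g$ segments of a common large length $R$ which issue from $0\in\R^3$ in distinct directions. Fix star-shaped regular neighborhoods $V\subset V^+$ of their union, cut off perpendicularly at the outer endpoints. We require them to end in disjoint round cylinders of radii 1 and 2, respectively, and $V$ to contain the cylinders of radius 1 about the segments and the unit ball. For $b\in[1,\infty)^g$, join the ends in pairs by flat cylinders of lengths $b_1,\dots,b_g$, using fixed isometries compatible with the orientation. This yields flat handlebodies $H(b)\subset H^+(b)$, whose spine is a rose with $g$ petals. For $g=0$, they are balls.\\

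Let $|b|:=\sum b_t$ and $H_g:=H(1,\dots,1)$, and let $\Gamma_g\subset H_g$ be the rose. The circles around the middles of the $g$ cylinders of $H_g$ are its \textit{meridians}. For each $b$, we identify $H_g$ with $H(b)$ by a fixed diffeomorphism which only stretches the axes of the cylinders. It thus makes sense for embeddings of $H(b)$ and $H(b')$ to be isotopic. We also fix a collar $O_g\subset H_g$ of the boundary. Discs transverse to a graph are understood to miss its vertices.

\begin{lmm}\label{exchange_lmm}
Let $\Gamma\subset\Int H_g$ be a finite graph and $D_1,\dots,D_r$ be properly embedded discs transverse to $\Gamma$ with disjoint boundaries. There are disjoint embedded discs with the same boundaries whose total number of intersections with each component of $\Gamma$ is no larger.
\end{lmm}

\begin{proof}
By induction, we may assume that $D_1,\dots,D_{r-1}$ are disjoint and meet $D_r$ transversely in circles missing $\Gamma$. Cut all discs along these circles. Each resulting piece has one outer boundary circle. At every circle, glue the piece inside it on one disc to the piece outside it on the other, and round the corners. The result is an embedded surface. Every piece, except the $r$ pieces containing the curves $\partial D_l$, is attached along its outer circle to exactly one piece. The component containing $\partial D_l$ is therefore a tree of pieces rooted at $\partial D_l$, and so is a disc. Discard the closed components.
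\end{proof}

\begin{lmm}[{cf. \cite{MY82}}]\label{dehn_lmm}
Give nonnegative weights to the components of a finite graph $\Gamma\subset\Int H_g$. If the meridians bound singular discs transverse to $\Gamma$ with total weighted number of intersections $W$, then they bound disjoint embedded discs for which this number is at most $W$.
\end{lmm}

\begin{proof}
By Lemma~\ref{exchange_lmm}, it suffices to treat one disc. We may assume that it is nonsingular near its boundary and near $\Gamma$. Follow the tower proof of Dehn's lemma with double covers. At the top of the tower, the regular neighborhood of the lifted disc is bounded by spheres, and meets the preimage of $\Gamma$ in one short arc for each intersection point. Its boundary thus has weighted intersection number $2W$. The lifted meridian divides one of the spheres into two discs, and one of them has weighted intersection number at most $W$. At each step down the tower, the disc acquires only double circles, which we may assume miss $\Gamma$. They are removed by cutting and regluing, which uses each part of the disc at most once.
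\end{proof}

\begin{lmm}[{cf. \cite{M61}}]\label{mcmillan_lmm}
Let $Q\subset\Int P$ be compact 3-submanifolds of $S^3$. If $\partial P$ is connected and every loop in $Q$ is null-homotopic in $P$, then $Q$ lies in the interior of a disjoint union of handlebodies in $\Int P$.
\end{lmm}

\begin{proof}
Compress $\partial Q$ in $\Int P$ as long as possible. This gives $Q=Q_0,\dots,Q_n$, each obtained from the previous one by adding a 2-handle or deleting a 1-handle. Every loop in $\partial Q_n$ is homotopic in $P$ into $\partial Q$, so $\partial Q_n$ consists of spheres by the loop theorem. As $P$ is irreducible, $Q_n$ lies in the interior of a disjoint union of balls.\\

Suppose $Q_{l+1}$ lies in the interior of a union $G$ of disjoint handlebodies. If $Q_l\subset Q_{l+1}$, then so does $Q_l$. Otherwise, make the core $\alpha$ of the deleted 1-handle transverse to $\partial G$ and add 1-handles to $G$ along the arcs of $\alpha$ outside $G$. An isotopy supported in $\Int P$ moves $Q_l$ into any given neighborhood of $Q_{l+1}\cup\alpha$, and so into the enlarged $G$. Its inverse moves the enlarged $G$ over $Q_l$. The claim follows by downward induction.
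\end{proof}

\section{Towers and crossing numbers}\label{tower_sec}
From now on, $(X,d)$ is an oriented, doubling, linearly locally contractible metric 3-sphere of diameter 1 which is quasi-Euclidean off a uniformly disconnected set $Z$. The letters $C$ and $c$ denote positive constants independent of location and scale. Conditions \ref{w1}--\ref{w3} and the doubling property have the following consequence.
\begin{enumerate}[label=$(\ast)$]
\item\label{star} A set of diameter at most $Cr$ on which $r/C\leq\delta\leq Cr$ meets boundedly many stars. On this set, the identity map between $d/r$ and the simplicial metric has a uniform modulus of continuity in both directions.
\end{enumerate}

A \textit{tower} is a sequence $\cT_1,\cT_2,\dots$ of finite families of disjoint handlebodies in $X$ with the properties below. The members of $\cT_k$ are said to have \textit{level} $k$. For $H\in\cT_k$ and $j\geq1$, the \textit{block} $B_j(H)$ is $H$ minus the interiors of the members of $\cT_{k+j}$.
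\begin{enumerate}[label=\normalfont{(T\arabic*)}]
\item\label{t1} $Z\subset\bigcup\cT_{k+1}\subset\Int\bigcup\cT_k$. There is $\lambda\in(0,1)$ such that every $H\in\cT_k$ meets $Z$ and $B(z,c\lambda^k)\subset H\subset B(z,C\lambda^k)$ for $z\in Z\cap H$.
\item\label{t2} Every $H\in\cT_k$ comes with an orientation-preserving homeomorphism $\psi_H:H_g\lra H$ which embeds $O_g$ piecewise smoothly in $H\setminus\bigcup\cT_{k+1}$.
\item\label{t3} For $H\in\cT_k$, consider the stars meeting $B_{j+1}(H)$, together with the restrictions to the collars of all $\psi_G$ with $G\subset H$ of level at most $k+j$. For each $j$, these data fall into finitely many simplicial isomorphism classes, called \textit{$j$-types}.
\end{enumerate}
In particular, the genera in a tower are bounded and the collars $\psi_H(O_g)$ are pairwise disjoint.

\begin{lmm}\label{tower_lmm}
There exists a tower.
\end{lmm}

\begin{proof}
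Let $\lambda$ be small. Take the simplices of $\cK$ which meet $\{\delta\leq\lambda^k\}$, and let $N_k$ be the union of $Z$ with their regular neighborhood in the second barycentric subdivision. By \ref{w2}, $N_k$ is a compact submanifold of $\{\delta\leq C\lambda^k\}$. A component $Q$ of $N_k$ containing a point $z\in Z$ lies in $B(z,C\lambda^k)$, because $Z$ is uniformly disconnected. It is then contractible in $B(z,C\Lambda\lambda^k)$, so no component of $\partial Q$ separates two points outside this ball. Add to $Q$ all components of $X\setminus Q$ except the one containing these points. The resulting sets are nested or disjoint, and we call the maximal ones \textit{pieces} of level $k$. They have connected boundaries and diameters at most $C\lambda^k$, with $C$ independent of $\lambda$. For small $\lambda$, each piece of level $k+1$ is therefore null-homotopic in the interior of a piece of level $k$. A piece of level $k$ containing $z\in Z$ contains $B(z,\lambda^k/\Lambda)$.\\

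Let $P$ be a piece of level $k$. Lemma~\ref{mcmillan_lmm} gives disjoint handlebodies in $\Int P$ whose interiors cover the pieces of level $k+1$ in $P$. Discard those missing $Z$ and parameterize the others so that their collars miss these pieces. This gives \ref{t1} and \ref{t2}.\\

To obtain \ref{t3}, we make these choices only finitely many times. By \ref{star}, there are finitely many oriented simplicial types of $P$ minus the interiors of the pieces of level $k+2$, with the boundaries of the pieces of level $k+1$ marked. Make the choices for one $P$ of each type. If $P'$ has the same type, transport the collars to $P'$. Let $G\subset P$ be a chosen handlebody and $G'\subset P'$ be the region bounded by the image of $\partial G$. The pieces of level $k+2$ in $G$ are null-homotopic in $G$, so collapsing each to a point does not change $\pi_1(G)$. The same holds for $G'$, and the two quotients are identified. The transported meridians are thus null-homotopic in $G'$. By Dehn's lemma and Alexander's theorem, $G'$ is a handlebody with these meridians. The parameterization of its collar then extends over $G'$. Condition \ref{t3} now follows from \ref{star}.
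\end{proof}

Fix a tower. Let $H\in\cT_k$ have genus $g$, and let $G_i$, $i\in I$, be the members of $\cT_{k+j}$ in $H$, of genera $g_i$. Gluing the handlebodies $H_{g_i}$ to $B_j(H)$ by the maps $\psi_{G_i}$ gives a copy of $H$. Smoothing it, we obtain smooth orientation-preserving embeddings $f_i:H_{g_i}\lra\Int H_g$ with disjoint images and a homeomorphism
\begin{equation}\label{model_eqn}
\Phi:H\lra H_g\quad\textnormal{with}\quad\Phi\circ\psi_H=\mathrm{id}\textnormal{ on }\partial H_g\quad\textnormal{and}\quad\Phi\circ\psi_{G_i}=f_i,
\end{equation}
which is bi-Lipschitz on $B_j(H)$ for the simplicial metric. We choose the maps $f_i$ and $\Phi|_{B_j(H)}$ once for each $j$-type.\\

A \textit{meridian system} is a family of $g$ disjoint embedded discs in $H_g$ which are bounded by the meridians, or parallel copies of them, and are transverse to the roses $f_i(\Gamma_{g_i})$. Its \textit{crossing vector} $n=(n_i)_{i\in I}$ lists its numbers of intersections with these roses. Define
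$$\kappa_j(H):=\min\big\{\|\bar n\|_{\ell^3}:\ \bar n\textnormal{ is a convex combination of crossing vectors}\big\}.$$
The minimum exists because a set of nonnegative integer vectors has finitely many minimal elements. We call the tower \textit{contracting} if for every $\varepsilon>0$ there is $T$ such that each of its handlebodies $H$ satisfies $\kappa_j(H)\leq\varepsilon$ for some $1\leq j\leq T$.

\begin{thm}\label{comb_thm}
For every tower, $X$ is a quasisphere if and only if the tower is contracting.
\end{thm}

The proof is completed in Section~\ref{approx_sec}. The next lemma realizes the optimal convex combination by disjoint discs.

\begin{lmm}\label{minimax_lmm}
Let $\bar n$ realize $\kappa:=\kappa_j(H)$. Every crossing vector $n$ satisfies
\begin{equation}\label{optimal_eqn}
\sum_i\bar n_i^2n_i\geq\kappa^3.
\end{equation}
For some $m$, there are $m$ pairwise disjoint meridian systems whose crossing vectors $n^1,\dots,n^m$ satisfy
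\begin{equation}\label{discs_eqn}
\sum_i\bar n_i^2n_i^l=\kappa^3\quad\forall\,l\qquad\textnormal{and}\qquad\sum_ln_i^l\leq2m\bar n_i\quad\forall\,i.
\end{equation}
\end{lmm}

\begin{proof}
Differentiating $\|\bar n+t(n-\bar n)\|_{\ell^3}^3$ at $t=0$ gives (\ref{optimal_eqn}). Equality must hold for each vector occurring in a convex combination equal to $\bar n$. Approximating the coefficients by rationals, we get $m$ systems, possibly repeated and intersecting, which satisfy (\ref{discs_eqn}). Move their boundaries to disjoint parallel curves and apply Lemma~\ref{exchange_lmm}. This preserves the second condition and does not increase $\sum_l\sum_i\bar n_i^2n_i^l$, which was $m\kappa^3$. Along with (\ref{optimal_eqn}), this gives the first condition.
\end{proof}

\section{Tubes}\label{tube_sec}
In this section, all embeddings of $H(b)$ and $H^+(b)$ are smooth and preserve orientation. An embedding $F$ into $\R^3$ is \textit{$K$-regular} at a point if
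$$|DF|\,|(DF)^{-1}|\leq K\qquad\textnormal{and}\qquad|D^2F|\leq K|DF|$$
there. A \textit{tube} is an everywhere 2-regular embedding of $H(b)$ with $b\in\N^g$, and $|b|$ is its \textit{length}. A \textit{collared tube} is such an embedding of $H^+(b)$. Isotopies of collared tubes refer to their restrictions to $H(b)$. Note that $|DF|$ may vary by a large factor along a long tube.

\begin{lmm}\label{straighten_lmm}
There is an absolute constant $C_1$ with the following property. Suppose an embedding $F:H(b)\lra\R^3$ is $K$-regular everywhere, and 2-regular outside $V$ and $B$ subcylinders of length at most 1. Then, $F$ is isotopic within its image to a collared tube of length at most $C_1|b|+C(K,B,g)$ lying in this image.
\end{lmm}

\begin{proof}
Write $L:=DF(0)=|L|Q_0e^S$, with $Q_0$ a rotation and $S$ symmetric; then $|S|\leq\log K$. Cutting off $F-F(0)-L$ in a small ball makes $F$ affine near $0$. Precomposing with the time-one flow of a cutoff of the vector field $-Sx$ then makes it a similarity near $0$. Both changes are isotopies supported in a small ball, with bounds depending only on $K$. After increasing $K$, we may thus assume that $F$ is a similarity on $B(0,r)$, with $r=r(K)$.\\

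Parameterize a petal of the rose by arc length $s\in[0,b_t+2R]$, and use flat coordinates $(s,y)$ around it. Let $\gamma(s):=F(s,0)$. Set $k(s):=2$ if $F$ is 2-regular on the unit ball about $(s,0)$, and $k(s):=K$ otherwise. The latter happens only within $B+2$ intervals of bounded length. The function $\log|\gamma'|$ and the Gram-Schmidt orthonormalization of $DF(s,0)$ are locally $C(k(s))$-Lipschitz. Mollifying them away from the ends, we get smooth $\mu(s)>0$ and $Q(s)\in SO(3)$ such that $\log\mu$ and $Q$ are within $10^{-2}$ of these data, equal them within $r/2$ of the ends, and have first and second derivatives bounded by $C(k(s))$.\\

Let $h_0(k)>0$ be sufficiently small depending on $k$. Choose a smooth function $h$ with $c(K,g)\leq h(s)\leq h_0(k(s))$ such that $|h'|/h$ and $|h''|/h$ are bounded by an absolute constant. We take $h$ equal to one very small constant $h_1=h_1(K,g)$ within distance 1 of the ends of all petals, and $h\geq h_0(2)/2$ outside a set of measure at most $C(K,B,g)$. Define a new parameter by $d\sigma=ds/h(s)$ and let
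$$F'(\sigma,y):=\gamma(s)+h(s)\mu(s)Q(s)(0,y),\qquad|y|\leq2.$$
Near the ends, this is the similarity $x\mapsto F(h_1x)$, which we use to define $F'$ on $V^+$. We obtain a map on $H^+(b')$, where $b'_t=\int ds/h-2R$. By decreasing $h$ slightly in the middle of the petal, we make $b_t'$ a positive integer. The bound on $|b'|$ holds with $C_1=2/h_0(2)$.\\

Differentiation gives
$$|DF'-h\mu Q|\leq\big(1/20+C(k)h\big)h\mu\qquad\textnormal{and}\qquad|D^2F'|\leq C(k)h^2\mu,$$
so $F'$ is 2-regular. By the inverse function theorem, $F'(\sigma,y)$ is the image under $F$ of a point within $C(k)h$ of $(s,0)$. Thus, two points with the same image either both lie where $F'$ is the above similarity, or lie along the same petal with $\sigma$-coordinates differing by at most $C(k)$. On such a range of $\sigma$, the matrix $DF'$ is within relative error $1/10$ of a fixed conformal matrix. Therefore, $F'$ is injective.\\

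Lastly, $F$ and $F'$ agree on the rose up to reparameterization and near its vertex up to scaling. Their normal framings along each petal are homotopic relative to the ends. They are therefore isotopic, by the uniqueness of tubular neighborhoods.
\end{proof}

\begin{lmm}\label{net_lmm}
For each $A$, there is a finite set $\cM$ of tubes of length at most $A$ such that every collared tube of length at most $A$ is isotopic within its image to $S\circ e$, for some $e\in\cM$ and orientation-preserving similarity $S$.
\end{lmm}

\begin{proof}
There are finitely many $b$ with $|b|\leq A$. Normalize the collared tubes $F$ by $F(0)=0$ and $|DF(0)|=1$. They are then bounded in $C^2$, with $(DF)^{-1}$ bounded. For $x\in H(b)$ and small $r$, the image of $B(x,r)$ contains $B(F(x),cr)$. As $F$ is injective, its restriction to $H(b)$ is uniformly bi-Lipschitz and stays a definite distance from $F(\partial H^+(b))$. There is thus $\varepsilon>0$ such that every map $\varepsilon$-close to $F$ in $C^1(H(b))$ is an embedding into the image of $F$. Let $\cM$ be a finite $\varepsilon$-net of the restrictions, which exists by the Arzel\`a-Ascoli theorem. Linear interpolation gives the isotopies.
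\end{proof}

\begin{lmm}\label{contraction_lmm}
There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose $\kappa_j(H)\leq\varepsilon_0$ and $e:H(a)\lra\R^3$ is a tube of the same genus as $H$. Then, the embeddings $e\circ f_i$ are simultaneously isotopic, in the interior of the image of $e$, to disjoint collared tubes of length at most $|a|/2+C_2$. The constant $C_2$ depends only on the $j$-type of $H$.
\end{lmm}

\begin{proof}
Take the meridian systems of Lemma~\ref{minimax_lmm} and let $\theta_i:=\bar n_i/\varepsilon_0^{3/2}$. By (\ref{discs_eqn}),
\begin{equation}\label{theta_eqn}
\sum_i\theta_i^2n_i^l\leq1\qquad\textnormal{and}\qquad\sum_ln_i^l\leq2m\varepsilon_0^{3/2}\theta_i.
\end{equation}
As $H_g$ is irreducible, an ambient isotopy moves the discs to flat cross-sections, $m$ in each cylinder of $H_g$. We apply it to the maps $f_i$ as well.\\

In each cross-section, choose disjoint round discs, one of radius $\theta_i/5$ for each intersection with $f_i(\Gamma_{g_i})$. This can be done in decreasing order of size, with centers within $1/2$ of the axis. Indeed, by the first inequality in (\ref{theta_eqn}), the doubles of the discs already placed have total area at most $4\pi/25<\pi/4$. Now shrink each $f_i$ towards its rose, so that $f_i(V)$ misses the cross-sections, and then move and expand its strands near the cross-sections. We thus arrange that, near each cross-section, the image of $f_i$ consists of straight cylinders over the chosen discs, and that $f_i$ is a similarity of ratio $\theta_i/5\leq1$ on the corresponding subcylinders of $H_{g_i}$. None of these choices involves $e$ or $a$.\\

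We obtain $H(a)$ from $H_g$ by inserting a cylinder of length $(a_t-1)/m$ at each of the $m$ cross-sections of the $t$-th cylinder. Continue the strands straight through the inserted cylinders. This gives embeddings $f_i^a:H(b^i)\lra H(a)$, simultaneously isotopic to the maps $f_i$. Each crossing inserts a cylinder of length at most $5|a|/(m\theta_i)$ into the domain, and $f_i^a$ is a similarity on it. By the second inequality in (\ref{theta_eqn}),
$$|b^i|\leq g_i+10\varepsilon_0^{3/2}|a|.$$
This also holds if $\theta_i=0$, as there are then no crossings.\\

The embedding $e\circ f_i^a$ is 2-regular on the inserted cylinders. The rest of its domain consists of $V$ and a bounded number of subcylinders of length at most 1. There, $f_i^a$ does not depend on $a$, so $e\circ f_i^a$ is $K$-regular with $K$ depending only on the $j$-type. Lemma~\ref{straighten_lmm} gives the claim, provided $10C_1\varepsilon_0^{3/2}\leq1/2$.
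\end{proof}

\begin{prp}\label{construction_prp}
If the tower is contracting, then $X$ is a quasisphere.
\end{prp}

\begin{proof}
\textit{Construction of the map.} Choose $T$ and, for every $H\in\cT_k$, an index $j(H)\leq T$ with $\kappa_{j(H)}(H)\leq\varepsilon_0$. Call the members of $\cT_{k+j(H)}$ in $H$ its \textit{successors} and $B_{j(H)}(H)$ its block. From here on, we keep only the members of $\cT_1$ and their iterated successors.\\

As in (\ref{model_eqn}), $X\setminus\Int\bigcup\cT_1$ has a simplicially bi-Lipschitz embedding $f$ in $S^3=\R^3\cup\{\infty\}$ whose complement consists of smoothly embedded model handlebodies in $\R^3$, compatibly with the maps $\psi_H$. By Lemma~\ref{straighten_lmm}, these are isotopic to collared tubes. Let $A$ exceed their lengths and $2C_2$ for all the finitely many $j$-types with $j\leq T$ to which Lemma~\ref{contraction_lmm} applies. Take $\cM$ from Lemma~\ref{net_lmm}. After an ambient isotopy, each $H\in\cT_1$ has a tube $e_H=S_H\circ e$, with $e\in\cM$ and $S_H$ a similarity, such that
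\begin{equation}\label{boundary_eqn}
f\circ\psi_H=e_H\quad\textnormal{on }\partial H_g.
\end{equation}

Suppose $e_H=S_H\circ e$ has been defined, and let $G_i$ be the successors of $H$. Since $A/2+C_2\leq A$, Lemmas~\ref{contraction_lmm} and \ref{net_lmm} and isotopy extension give a diffeomorphism $\Psi$ of the image of $e$, fixed near the boundary, such that each $\Psi\circ e\circ f_i$ is a similar copy of a member of $\cM$. Choose $\Psi$ once for each $j$, $j$-type, and $e$. Define
$$f:=S_H\circ\Psi\circ e\circ\Phi\quad\textnormal{on the block of }H\qquad\textnormal{and}\qquad e_{G_i}:=S_H\circ\Psi\circ e\circ f_i.$$
By (\ref{model_eqn}), this agrees with (\ref{boundary_eqn}) and gives (\ref{boundary_eqn}) for the successors. We thus get an embedding $f$ of $X\setminus Z$.\\

Let $t_H$ be the ratio of $S_H$ and $E_H$ be the image of $e_H$. Up to similarity, only finitely many maps of blocks occur. Therefore, $\diam E_H\leq Ct_H$, the image of the block of $H$ contains a ball of radius $ct_H$, and every successor $G$ of $H$ satisfies
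\begin{equation}\label{successor_eqn}
ct_H\leq t_G\leq Ct_H\qquad\textnormal{and}\qquad\dist(E_G,\partial E_H)\geq ct_H.
\end{equation}
These balls are disjoint and lie in a bounded set, so $t_H$ tends to zero along every nested sequence. By \ref{t1}, such sequences correspond to the points of $Z$. Thus, $f$ extends to a homeomorphism $X\lra S^3$ with $f(H)=E_H$.\\

\textit{Quasisymmetry.} The Euclidean and spherical metrics are comparable near the sets $E_H$. On $X\setminus Z$, the map $f$ is locally bi-Lipschitz for the simplicial metric, as it is bi-Lipschitz on each block. Apart from finitely many exceptions, a star meeting the block of $H$ lies in an ancestor of $H$ boundedly many generations up and misses all handlebodies boundedly many generations down. By \ref{t3}, the restrictions of $f$ to stars are then finite in number up to similarity and simplicial isomorphism. By \ref{w1}, they are uniformly quasisymmetric for $d$, and the image of a star meeting the block of $H$ has diameter comparable to $t_H$.\\

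Let $L(x,r)$ be the maximum of $|f(x)-f(y)|$ over $d(x,y)\leq r$ and $l(x,r)$ be its minimum over $d(x,y)\geq r$. The minimum is attained with $d(x,y)=r$, because balls in $S^3$ are connected. By \cite[Theorem~10.19]{H01}, it suffices to show that $L(x,r)\leq Cl(x,r)$. By compactness, we may assume that $r$ is small. If $r<\delta(x)/\Lambda$, then the bound follows from \ref{w3}.\\

Otherwise, let $z\in Z$ be nearest to $x$ and $H$ be the deepest handlebody containing $B(z,(\Lambda+2)r)$. Then, $L(x,r)\leq Ct_H$, and the level $k$ of $H$ has $\lambda^k$ comparable to $r$. Let $G$ be the first descendant of $H$ which contains $z$ and has diameter less than $r$, and let $G'$ be the successor of $G$ containing $z$. Both are boundedly many generations below $H$. If $x\in G'$, then $l(x,r)\geq ct_H$ by (\ref{successor_eqn}). If not, then $\delta(x)\geq cr$ by \ref{t1}, so $x$ lies in a block boundedly many generations below $H$. Quasisymmetry on a star containing $B(x,\delta(x)/\Lambda)$ now gives $l(x,r)\geq l(x,\delta(x)/2\Lambda)\geq ct_H$.
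\end{proof}

\section{Smooth approximations}\label{approx_sec}
We first show that the conditions in Theorems~\ref{main_thm} and \ref{regular_thm} are necessary. The last assertion of the next lemma is read off from the construction in \cite[Section~4]{C25}, which rescales the round metric by a smooth function.

\begin{lmm}[{\cite[Theorem~1]{C25}}]\label{cattalani_lmm}
Every three-dimensional quasisphere is the Gromov-Hausdorff limit of smooth spheres $Y_\nu$ with uniformly quasisymmetric homeomorphisms $S^3\lra Y_\nu$. These can be taken to be conformal diffeomorphisms.
\end{lmm}

\begin{lmm}\label{necessity_lmm}
Let $f:S^3\lra Y$ be an $\eta$-quasisymmetric homeomorphism. If $Y$ is smooth and $f$ is conformal, then $Y$ is disc Loewner and has bounded annuli, with constants depending only on $\eta$. If $Y$ is Ahlfors 3-regular, then it is disc Loewner.
\end{lmm}

\begin{proof}
Let $\gamma$ consist of $m$ paths of diameter at most $r$, starting at the points $f(x_1),\dots,f(x_m)$. We may assume that $r/\diam Y$ is small, as otherwise constant discs are allowed in (\ref{loewner_eqn}) for large $\Lambda$. Let $r_l$ be the radius of the smallest ball about $x_l$ containing the preimage of the closed $r$-ball about $f(x_l)$. By quasisymmetry, $f(B(x_l,3r_l))\subset B(f(x_l),Cr)$, and all $r_l$ are at most $C(m)s$, where $s:=\min r_l$. The geodesic polygon through the points $x_l$ is homotopic to $f^{-1}\circ\gamma$ in $\bigcup B(x_l,2r_l)$. After a small perturbation, cone it from a point near $x_1$. This gives a disc $\Delta$ made of at most $C(m)$ nondegenerate geodesic triangles. Enclose each triangle in a totally geodesic round disc of radius at most $C(m)s$, and let $\Delta^+$ be the disjoint union of these discs.\\

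View $S^3$ as a group. For $v\in B(1,s)$, the disc $f(v\Delta)$ is allowed in (\ref{loewner_eqn}), with $\Lambda$ depending only on $\eta$. For Borel $\sigma\geq0$, Fubini's theorem and H\"older's inequality give
\begin{equation}\label{average_eqn}
\frac1{|B(1,s)|}\int_{B(1,s)}\bigg(\int_{v\Delta^+}\sigma\bigg)dv\leq C(m)s^2\cdot s^{-2}\|\sigma\|_{3/2}.
\end{equation}
In the conformal case, take $\sigma=(\rho\circ f)|Df|^2$ to get (\ref{loewner_eqn}). The distance from $f^{-1}(B(y,r))$ to the complement of $f^{-1}(B(y,2r))$ is at least $c(\eta)$ times the diameter of the former. The bound on annuli then follows from the conformal invariance of $\int|\nabla\beta|^3$.\\

In the Ahlfors regular case, we may assume that $\rho$ is lower semicontinuous. Cover $S^3$ by the balls $B_\alpha$ of radius $h$ centered on a maximal $h$-separated set, and let
$$\sigma_h:=\sum_\alpha\Big(\inf_{f(B_\alpha)}\rho\Big)\Big(\frac{\diam f(B_\alpha)}h\Big)^2\mathbf 1_{2B_\alpha}.$$
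Since $(\diam f(B_\alpha))^3\leq C\cH^3(f(B_\alpha))$, we have $\|\sigma_h\|_{3/2}\leq C\|\rho\|_{3/2}$. By the definition of Hausdorff measure, $\int_{f(v\Delta)}\rho\leq C\liminf_{h\to0}\int_{v\Delta^+}\sigma_h$. Fatou's lemma and (\ref{average_eqn}) give (\ref{loewner_eqn}).
\end{proof}

For the converse, we treat the two theorems together. If $X$ is Ahlfors 3-regular and disc Loewner, let $Y:=X$ and let $p$ and $q$ be the identity. If $X$ is the limit of a sequence $Y_\nu$ as in Theorem~\ref{main_thm}, let $Y:=Y_\nu$. There are then continuous maps $p:Y\lra X$ and $q:X\lra Y$ which change distances by $o(1)$ and satisfy $d(p\circ q,\mathrm{id})=o(1)$ as $\nu\to\infty$. They are defined on the vertices of fine triangulations and extended by uniform local contractibility, as in \cite{P90}. Each argument below involves finitely many handlebodies, and $\nu$ is taken large depending on them. The constants do not depend on $\nu$.\\

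Embed $H_g$ in $\R^3$, and fix a polygonal rose $\Gamma_g'\subset\Int O_g$ which is isotopic to $\Gamma_g$ in $H_g$.

\begin{lmm}\label{area_lmm}
For each handlebody $G$ of the tower, there is a function $\rho_G\geq0$ on $Y$, vanishing off $p^{-1}(\psi_G(O_g))$ and with $\int\rho_G^{3/2}\,d\cH^3\leq C$, such that the following holds. If $\varphi:D\lra Y$ is continuous and $p\circ\varphi(\partial D)$ misses $G$, then $p\circ\varphi$ can be changed within $\psi_G(O_g)$ so that it meets $\psi_G(\Gamma_g')$ transversely in at most $C\int_\varphi\rho_G$ points.
\end{lmm}

\begin{proof}
Write $\Gamma':=\Gamma'_g$ and fix $\tau$ with $N(\Gamma',6\tau)\subset O_g$. Let $U:=p^{-1}(\psi_G(N(\Gamma',5\tau)))$ and $\chi:=\psi_G^{-1}\circ p$ on $U$. If $G$ has level $k$, then \ref{star} and \ref{t3} give $r=c\lambda^k$ such that $\chi$ differs by less than $\tau$ at points of $U$ within distance $2r$. A maximal $r$-separated set $\{y_\alpha\}\subset U$ has boundedly many points. Take functions $\beta_\alpha\geq0$ equal to 1 on $B(y_\alpha,r)$ and 0 off $B(y_\alpha,2r)$. They are provided by the bound on annuli in the smooth case, and are $1/r$-Lipschitz in the Ahlfors regular case. On $U$, define
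$$u:=\sum\beta_\alpha\chi(y_\alpha)\Big/\sum\beta_\alpha,\qquad\textnormal{so that}\qquad|u-\chi|<\tau.$$
Let $\rho_G$ vanish off $U$ and equal $|Du|^2$ or $Cr^{-2}$ on $U$, respectively. Then, $\int\rho_G^{3/2}\leq C$, and $\rho_G$ bounds the square of the local Lipschitz constant of $u$.\\

Replace $\chi\circ\varphi$ by a convex combination $\widetilde\varphi$ of $\chi\circ\varphi$ and $u\circ\varphi$, equal to the latter where $\dist(\chi\circ\varphi,\Gamma')\leq3\tau$ and to the former where this distance is at least $4\tau$. By \cite[2.10.11]{F69}, the area of $\widetilde\varphi$ in $N(\Gamma',2\tau)$, counted with multiplicity, is at most $\int_\varphi\rho_G$. We may assume that this is finite. For an edge $J$ of $\Gamma'$ and $|v|<\tau$, let $N_J(v):=\#\widetilde\varphi^{-1}(J+v)$. Orthogonal projection along $J$ does not increase area, so $\int N_J(v)\,dv\leq C\int_\varphi\rho_G$. We can therefore choose $v$ such that $\widetilde\varphi$ misses the vertices of $\Gamma'+v$, $v$ is a Lebesgue point of every $N_J$, and $\sum_JN_J(v)\leq C\int_\varphi\rho_G$.\\

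At a point $x\in\widetilde\varphi^{-1}(J+v)$, the component of $\widetilde\varphi$ normal to $J+v$ is a complex-valued function with an isolated zero, of some degree $d_x$. If $d_x\neq0$, then it has a continuous $|d_x|$-th root of degree $\pm1$ near $x$, and so takes each small nonzero value at least $|d_x|$ times. Thus, $N_J\geq\sum_x|d_x|$ almost everywhere near $v$, and hence $N_J(v)\geq\sum_x|d_x|$. A small homotopy replaces each $x$ by $|d_x|$ transverse intersections. Lastly, apply a diffeomorphism supported in $\Int O_g$ which takes $\Gamma'+v$ to $\Gamma'$.
\end{proof}

\begin{prp}\label{analytic_prp}
If $X$ is Ahlfors 3-regular and disc Loewner, or is a limit of smooth spheres as in Theorem~\ref{main_thm}, then every tower is contracting.
\end{prp}

\begin{proof}
Let $H\in\cT_k$. We first reduce the meridians of $H$ to small loops. Let $j_0$ be a large constant and $\gamma$ be a meridian of a member of $\cT_{k+j_0}$ in $H$. By \ref{t1}, $\dist(\gamma,Z)\geq c\lambda^{k+j_0}$. Let $r$ be this lower bound divided by $4\Lambda$, where $\Lambda$ is the disc Loewner constant. By \ref{star} and \ref{t3}, $q\circ\gamma$ is a concatenation of boundedly many paths of diameter at most $r$. Let $\varphi_\gamma$ be any disc allowed in (\ref{loewner_eqn}) for $q\circ\gamma$ and $r$. Then, $p\circ\varphi_\gamma$ lies within $C\lambda^{k+j_0}$ of $Z\cap H$, and so in $\Int H$ for large $j_0$. Its boundary is homotopic to $\gamma$ in $H\setminus\bigcup\cT_{k+j_1}$, for a constant $j_1>j_0$.\\

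By \ref{t3}, the meridians of $H$ bound discs which cross the roses of level $k+j_0$ boundedly many times. Each of them is thus a product, in $B_{j_0}(H)$, of boundedly many conjugates of the loops $\gamma^{\pm1}$. Therefore, the meridians of $H$ bound singular discs in $H$ which consist of boundedly many copies of the discs $p\circ\varphi_\gamma$ and otherwise miss $\bigcup\cT_{k+j_1}$.\\

Now suppose $\kappa_j(H)>\varepsilon$ for $j_1<j\leq j_1+T$. For each such $j$, let $\bar n$ realize $\kappa_j(H)$, and give the handlebodies $G\subset H$ of level $k+j$ the weights $w_G:=\bar n_G^2/\kappa_j(H)^2$. On each level, $\sum w_G^{3/2}=1$. By (\ref{optimal_eqn}) and Lemma~\ref{dehn_lmm}, singular discs bounded by the meridians of $H$ have weighted intersection number greater than $\varepsilon$ with the roses of each level. This applies equally to the isotopic roses $\psi_G(\Gamma_g')$.\\

Let $\rho:=\sum w_G\rho_G$, with the sum taken over all $T$ levels. The collars are disjoint, so $\int\rho^{3/2}\leq CT$. By (\ref{loewner_eqn}), we can choose the discs $\varphi_\gamma$ with $\int_{\varphi_\gamma}\rho\leq CT^{2/3}$. Apply Lemma~\ref{area_lmm} in all the collars at once and assemble the resulting discs as above. Summing their weighted intersection numbers over the levels gives
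$$\varepsilon T\leq CT^{2/3}.$$
Thus, $T\leq(C/\varepsilon)^3$, with $C$ independent of $H$.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorems~\ref{main_thm} and \ref{comb_thm}}}}]
If $X$ is a quasisphere, take the spheres $Y_\nu$ of Lemma~\ref{cattalani_lmm}. They are uniformly doubling and linearly locally contractible, since quasisymmetries preserve these properties quantitatively. Lemma~\ref{necessity_lmm} gives the other two conditions. If $X$ is the limit of such a sequence, then every tower is contracting by Proposition~\ref{analytic_prp}, and one exists by Lemma~\ref{tower_lmm}. If some tower is contracting, then $X$ is a quasisphere by Proposition~\ref{construction_prp}.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{regular_thm}}}}]
Necessity is part of Lemma~\ref{necessity_lmm}. Sufficiency follows from Lemma~\ref{tower_lmm} and Propositions~\ref{analytic_prp} and \ref{construction_prp}.
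\end{proof}

\begin{rmk}\label{semmes_rmk}
Consider a Semmes space of finite type as in \cite{PW14}, with $\R^3$ replaced by $S^3$. To be a quasisphere, it must be linearly locally contractible and homeomorphic to $S^3$. If it is, then its defining sequence is a tower, and Theorem~\ref{comb_thm} gives a necessary and sufficient condition in terms of that sequence alone. Suppose, for instance, that every handlebody contains $\gamma^j$ handlebodies $j$ levels deeper, and that some average of meridian systems crosses each of them at most $(\omega/\gamma)^j$ times. Then, $\kappa_j\leq(\omega\gamma^{-2/3})^j$, so the space is a quasisphere if $\omega^3<\gamma^2$. The exponents match those in the obstruction $\omega^3>\gamma^2$ of \cite{PW14}. In Antoine's necklace with $I$ links, a meridian disc can be chosen to cross a prescribed link twice and miss the others. Iterating gives $\omega=2$ and $\gamma=I$, and so a quasisphere for every $I\geq3$. The range $I\geq10$ is obtained in \cite{PW14}, where $I=3$ is singled out as the test case.
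\end{rmk}

\begin{rmk}\label{limit_rmk}
We do not know whether Theorems~\ref{main_thm} and \ref{regular_thm} hold without the assumption on the singular set. The necessity of the conditions does not use it. For sufficiency, it enters through Lemma~\ref{tower_lmm}, which encloses the singularities in small handlebodies with finitely many types of blocks between them. A general singular set has neighborhoods with two-dimensional spines, to which Lemma~\ref{contraction_lmm} does not apply.
\end{rmk}

\end{document}
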